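\documentclass[aps,onecolumn,a4paper,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathfrak{G}}

\begin{document}

\title{Conditional entropy of highly excited glueball states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditional (configurational) entropy of highly excited glueballs is derived analytically in dynamical AdS/QCD. At high spin and fixed radial number $n$, it obeys $S=\frac12\ln(\kappa m)+s_n+O(1/m)$, where $m$ is the glueball mass, $\kappa$ is fixed by the dilaton and the numbers $s_n$ are universal. The entropy is proved to increase strictly for all sufficiently high spins, and the $1/m$ term is computed on the leading trajectory. At fixed spin and large $n$, the same entropy decreases as $-\ln m$. It therefore does not order glueballs by mass. The corresponding laws for the differential configurational entropy are also obtained.
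\end{abstract}
\maketitle

\section{Introduction}

Holographic models of QCD, built on the AdS/CFT correspondence \cite{ads}, turn hadron spectroscopy into an eigenvalue problem along a fifth coordinate. In the soft-wall model the mass scale is supplied by a dilaton \cite{karch}. In its dynamical version, the metric and the dilaton solve the Einstein equations together.

Glueballs are a natural application, since their spectrum is known from the lattice \cite{lattice} while their experimental identification remains open. The dynamical soft wall describes both their radial excitations \cite{lihuang} and their higher-spin states \cite{clb1,clb2}.

The configurational entropy of Gleiser and Stamatopoulos \cite{gs} was brought to AdS/QCD in Ref.~\cite{br}, under the name of conditional entropy, as an indicator of relative stability. Bernardini, Braga and da Rocha \cite{bbr} evaluated it numerically for glueballs of spin $J\le11$, with three values of the dilaton parameter $k$. They found that it grows with the spin, the mass and $k$, and inferred that heavier glueballs are less stable. Rodrigues and da Rocha \cite{rr1,rr2} considered further dilatons, using the variant known as differential configurational entropy (DCE). For even spins they fitted it by cubic polynomials in $J$, which they extrapolated to predict masses. Numerical trajectories of this kind remain the working method \cite{recent}. Growth with the radial number has been reported for several hadron families \cite{quarkonia,cl}. It was proposed as a test of holographic models in Ref.~\cite{mvd}, where some isospectral deformations were found numerically to violate it at the ground state. To our knowledge, none of these trends has been proved, and the actual growth laws have not been determined.

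Here we derive them. For the model and the energy density of Ref.~\cite{bbr}, the results are
\begin{equation}\label{summary}
S=\frac12\ln\!\Big(4\pi e\,m\sqrt{k/3}\Big)+O(1/m)\quad(n=0,\ J\to\infty),\qquad
S=-\ln m+{\rm const}+o(1)\quad(J\ \text{fixed},\ n\to\infty).
\end{equation}
The first law establishes the trends of Ref.~\cite{bbr} at all sufficiently high spins, with no fitted coefficient. It extends to every radial level and to a class of dilatons and energy densities. The second shows that the trend with the mass reverses along radial towers.

Some ingredients are well known. A minimum of the string-frame warp factor is the usual criterion for confinement \cite{confinement}, and heavy states are known to sit at the bottom of confining geometries \cite{annulons}. We use the harmonic approximation \cite{harmonic} and the Liouville--Green method \cite{olver}. Entropies of highly excited oscillators have also been studied \cite{dehesa}, for position and momentum probabilities rather than for the power spectrum of an energy density.

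Sect.~II sets up the model and derives first the high-spin law and then the radial ones. Sect.~III discusses their consequences and limitations.

\section{Conditional entropy and glueball excitations}

\paragraph*{The background.}
Write the string-frame metric as $ds^2=e^{2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, with $z>0$ and AdS radius $R$. For a given dilaton $\phi(z)$, the graviton-dilaton equations determine the warp factor through \cite{clb1,rr1}
\begin{equation}\label{zeta}
W\equiv\frac{e^{2A}}{R^2}=\frac{e^{4\phi/3}}{\zeta^2},\qquad
\zeta''=\frac49\phi'^2\zeta,\qquad \zeta(0)=0,\quad\zeta'(0)=1 .
\end{equation}
We allow any $\phi$ that is smooth on $[0,\infty)$ and satisfies three conditions: $\phi(0)=\phi'(0)=0$; $\phi''>0$ for $z>0$; and, for some $k>0$, $\phi-kz^2$ and its derivatives decay faster than any power at infinity. The quadratic dilaton $\phi=kz^2$ of Ref.~\cite{bbr} qualifies, with
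\begin{equation}\label{bessel}
\zeta=(3/k)^{1/4}\,\Gamma(5/4)\sqrt z\,I_{1/4}(2kz^2/3).
\end{equation}
So does the exponential profile $\phi=x(1-e^{-x})$, $x=kz^2$, of Ref.~\cite{rr1}, because
$e^x\phi''/2k=e^x-1+5x-2x^2\ge x(x^2-9x+36)/6>0$.

Let $B=\phi-3A$. The function $\zeta$ is convex and increasing, so it is a dominant solution at infinity. Its Taylor and Liouville--Green expansions, which can be differentiated, give for some $w>0$
\begin{equation}\label{ends}
\begin{aligned}
W&=z^{-2}[1+O(z^2)], & B'&=3/z+O(z) &&(z\to0),\\
W&=wz\,[1+O(z^{-2})],\quad & B'&=2kz+O(1/z) &&(z\to\infty).
\end{aligned}
\end{equation}
For the quadratic dilaton, $w=4\pi(k/3)^{3/2}/\Gamma(5/4)^2$. Eq.~\eqref{zeta} also implies
\begin{equation}\label{riccati}
A''=\tfrac23\phi''-\tfrac43\phi'A'+A'^2 .
\end{equation}
Thus $A''>0$ wherever $A'=0$. Since $W$ diverges at both ends, it has exactly one critical point $z_*$, which is a nondegenerate minimum. A star will denote values at that point. We define
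\begin{equation}\label{kappa}
\kappa^2\equiv A''_*=\tfrac23\phi''_* ,
\end{equation}
so that $\kappa^2=4k/3$ exactly for the quadratic dilaton.

\paragraph*{Glueball modes.}
The action $\frac12\int d^5x\sqrt{-g}\,e^{-\phi}[(\partial\G)^2+M_5^2\G^2]$ gives, for a mode of four-dimensional mass $m$,
\begin{equation}\label{mode}
\G''-B'\G'+(m^2-Q)\G=0,\qquad Q=\mu^2W+U,\qquad \mu^2=M_5^2R^2,
\end{equation}
with $U=0$. In terms of $\psi=e^{-B/2}\G$ this is
\begin{equation}\label{schr}
-\psi''+V\psi=m^2\psi,\qquad V=\tfrac14B'^2-\tfrac12B''+Q .
\end{equation}
Glueballs are the normalizable solutions, with $\psi$ vanishing at both ends. They are labelled by $n=0,1,\dots$ in order of mass.

Call a function $g$ \emph{slowly varying} if $(z\partial_z)^jg$ is bounded on $(0,\infty)$ for each $j\ge0$. Refs.~\cite{clb1,bbr} use $k^2z^2+15/(4z^2)-2k$ in place of $\frac14B'^2-\frac12B''$. By Eq.~\eqref{ends} the difference is slowly varying. We cover both versions by admitting any fixed, slowly varying $U$.

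The spin enters through the bulk mass. Within the even-spin or the odd-spin family we take
\begin{equation}\label{mass}
\mu^2=\nu^2+\nu g_1(z)+g_0(z),\qquad \nu=J+{\rm const}+o(1)\quad(J\to\infty),
\end{equation}
where $g_0,g_1$ are slowly varying and independent of $J$. This includes $\mu^2=\Delta(\Delta-4)$, with or without an extra $-J$, where $\Delta=J+{\rm const}+\gamma$ and $\gamma=\beta'(\lambda)-2\beta(\lambda)/\lambda$ is the anomalous dimension \cite{clb2}.\footnote{Eqs.~(14), (15) and (18) of the arXiv text of Ref.~\cite{bbr} appear to contain misprints, in the exponent relating $\G$ to $\psi$, in the index of ${}_0F_1$ and in the $J$ dependence of $\Delta$. On these points we follow the action and Refs.~\cite{clb1,clb2}.} The coupling may be frozen, or may run as $z\partial_z\lambda=-\beta(\lambda)$ with $\beta\propto\lambda^2(\lambda/\lambda_\star-1)$ and $0<\lambda<\lambda_\star$. In the latter case each $(z\partial_z)^j\gamma$ is a polynomial in the bounded quantity $\lambda$. The constant bulk masses of Ref.~\cite{rr1} correspond to $\nu=\mu$ and $g_0=g_1=0$.

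We shall use the following comparison principle. Suppose that $V>m^2$ between a point $z_1$ and one of the ends $0,\infty$, and that $\chi>0$ satisfies $\chi''\le(V-m^2)\chi$ there. Then, on that interval,
\begin{equation}\label{comparison}
|\psi|\le K\chi,\qquad K=|\psi(z_1)|/\chi(z_1).
\end{equation}
Otherwise $\pm\psi-K\chi$ would have a positive interior maximum with a positive second derivative.

\paragraph*{Densities and entropies.}
Two energy densities are of particular interest:
\begin{equation}\label{densities}
\rho_T=\tfrac12e^{2A}\big[\G'^2+M_5^2\G^2\big],\qquad
\rho_H=e^{-B}\big[\G'^2+(\mu^2W+m^2)\G^2\big].
\end{equation}
The first is the one used in Refs.~\cite{bbr,rr1}. The second is proportional to the time-averaged Hamiltonian density of the action, for a glueball at rest. Both belong to the class
\begin{equation}\label{class}
\rho=a_1\G'^2+(a_2\mu^2+a_3m^2)\G^2 .
\end{equation}
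Here the $a_i(z)\ge0$ are smooth and independent of the state, $a_i$ and $a_i'$ are bounded by powers of $z+1/z$, and $a_2+a_3>0$ at $z_*$.

Extend $\rho$ by zero to $z<0$, and let $\hat\rho(\omega)=\int\rho\,e^{i\omega z}dz$. With $\mathcal H[f]=-\int f\ln f$, the conditional entropy $S$ of Ref.~\cite{bbr} and the DCE $D$ of Refs.~\cite{gs,rr1} are
\begin{equation}\label{entropies}
S=\mathcal H[f],\quad f=\frac{|\hat\rho|^2}{\int|\hat\rho|^2d\omega};\qquad\qquad
D=\mathcal H[\tilde f],\quad \tilde f=\frac{|\hat\rho|^2}{|\hat\rho(0)|^2}.
\end{equation}
We have used that $|\hat\rho|$ is largest at $\omega=0$ when $\rho\ge0$. The choice of energy unit shifts $S$ by a constant. If $\rho(z)\propto r\big((z-z_1)/\ell\big)$, then
\begin{equation}\label{scaling}
S[\rho]=S[r]-\ln\ell,\qquad D[\rho]=D[r]/\ell .
\end{equation}

The limiting profiles below are $r=h_n^2$, where $h_n(y)$ is the $n$th normalized eigenfunction of $-\partial_y^2+y^2$. Their power spectra are
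\begin{equation}\label{Pn}
|\hat r(q)|^2=P_n(q)=e^{-q^2/2}L_n(q^2/2)^2 ,
\end{equation}
with $L_n$ the Laguerre polynomial. We write $s_n=S[h_n^2]$ and $d_n=D[h_n^2]>0$. In particular, $s_0=\frac12\ln(2\pi e)$ and $d_0=\sqrt{\pi/2}$.

Pointwise convergence of profiles does not imply convergence of entropies, so an estimate is needed. Define
\[
\|r\|_X=\|r\|_1+\|r\|_2+\|r'\|_2,\qquad \|F\|_Y=\|F\|_\infty+\int(1+q^2)|F|\,dq .
\]
By Plancherel's theorem, $r\mapsto|\hat r|^2$ is a bounded quadratic map from $X$ to $Y$. Both denominators in Eq.~\eqref{entropies} are bounded linear functionals of $|\hat r|^2$ in the norm of $Y$.

Let $f_0$ be a positive multiple of $P_n$. Then $|\ln f_0|$ is at most $C(1+q^2)$ plus an integrable function that accounts for the zeros of $L_n$. Hence $\int|F|(1+|\ln f_0|)\le C\|F\|_Y$. Also, $\eta(u)=-u\ln u$ is concave, so for $0\le u\le K$ and $0<v\le K$
\[
-1-\ln K\le\frac{\eta(u)-\eta(v)}{u-v}\le-\ln v .
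\]
For nonnegative $f$ with $\|f-f_0\|_Y\le1$, these two facts give
\begin{equation}\label{lipschitz}
|\mathcal H[f]-\mathcal H[f_0]|\le C\|f-f_0\|_Y .
\end{equation}
If moreover $f=f_0+\delta F+o(\delta)$ in $Y$, the difference quotient of $\eta$ tends to $\eta'(f_0)$ almost everywhere as $\delta\to0$. Dominated convergence then yields
\begin{equation}\label{derivative}
\mathcal H[f]=\mathcal H[f_0]-\delta\int F\,(1+\ln f_0)\,dq+o(\delta).
\end{equation}
From now on $C$ and $c_0$ denote positive constants, independent of the quantum number being sent to infinity. The notation $u\asymp v$ means $c_0v\le u\le Cv$.

\paragraph*{High spins.}
Fix $n$ and use units with $\kappa=1$. Shifting $\nu$ by a constant, we may assume $g_1(z_*)=0$. Put
\[
\Lambda=\nu\sqrt{W_*},\qquad\epsilon=\Lambda^{-1/2},\qquad y=(z-z_*)/\epsilon,\qquad g=g_1W/\sqrt{W_*}.
\]
By Eq.~\eqref{schr}, $(m^2-\Lambda^2)/\Lambda$ is the $n$th eigenvalue of
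\begin{equation}\label{operator}
-\partial_y^2+\epsilon^{-2}\Big(\frac W{W_*}-1\Big)+g+\epsilon^2\Big(\tfrac14B'^2-\tfrac12B''+g_0W+U\Big).
\end{equation}
On $|y|\le L$ this potential tends uniformly to $y^2$. We have $W/W_*-1\ge c_0W\min\{(z-z_*)^2,1\}$, and the last two terms are bounded below by $-CW$. So for large $L$ and small $\epsilon$ the potential exceeds $c_0L^2-C$ on $|y|\ge L$. Dirichlet--Neumann bracketing at $y=\pm L$, followed by $L\to\infty$, shows that the $j$th eigenvalue tends to $2j+1$ for each $j$. In particular, the $n$th one stays a finite distance from the others.

The Taylor series of the operator is $-\partial_y^2+y^2+\sum_{j\ge1}\epsilon^jp_j(y)$, where $p_j$ is a polynomial of parity $(-1)^j$. Rayleigh--Schr\"odinger theory gives a formal eigenfunction $h_n+\sum_{j\ge1}\epsilon^j\psi_j$. Each $\psi_j$ is a polynomial times $e^{-y^2/2}$, of parity $(-1)^{n+j}$, and the eigenvalue contains only even powers of $\epsilon$.

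Truncate this series at order $N$, and multiply it by a smooth cutoff equal to one on $I=[z_*/2,3z_*/2]$. The result solves the eigenvalue equation up to $O(\epsilon^{N+1})$ in $L^2(dy)$. By the spectral theorem and the gap, it approximates a suitably normalized $\psi$, and the eigenvalue, to the same order. Hence
\begin{equation}\label{spectrum}
m^2=\Lambda^2+(2n+1)\Lambda+O(1).
\end{equation}
On $I$ the potential is $O(\epsilon^{-2})$, so the equation shows that the error in $\psi$ is $O(\epsilon^{N-1})$ in the Sobolev norm $H^2(dy)$. In particular, $\G=O(\epsilon^{N-1})$ at the ends of $I$.

The tails need a separate argument, because $\G=e^{B/2}\psi$ contains a growing Gaussian factor. Outside $I$, both $Q-m^2$ and $V-m^2$ exceed $c_0\Lambda^2W$ for large $\Lambda$. For any fixed $b>0$, Eq.~\eqref{ends} gives
\[
|(z^{\pm b})''-B'(z^{\pm b})'|\le C_b\,W z^{\pm b}.
\]
Thus Eq.~\eqref{comparison} applies with $\chi=e^{-B/2}z^{\pm b}$, and $|\G|\le C\epsilon^{N-1}\min(z^b,z^{-b})$ outside $I$. Eq.~\eqref{mode} gives the same bound for $\G'$ and $\G''$, up to a fixed power of $\Lambda(z+1/z)$. Taking $N$ and $b$ large, the tails of any density \eqref{class} are $O(\epsilon^3)$ in the norm of $X$.

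Now insert the series into Eq.~\eqref{class}. The term $a_1\G'^2$ is of order $\Lambda$, whereas the other is of order $\Lambda^2$. Up to normalization, and as a function of $y$,
\begin{equation}\label{profile}
\rho=h_n^2+\epsilon\,r_1+\epsilon^2r_2+O(\epsilon^3)\quad\text{in }X,
\end{equation}
where $r_1$ is real and odd. The transform of $h_n^2$ is real and that of $r_1$ is imaginary, so $|\hat\rho|^2$ has no term of order $\epsilon$. Eq.~\eqref{derivative} therefore applies to both $f$ and $\tilde f$, with $\delta=\epsilon^2$. Using Eqs.~\eqref{scaling} and \eqref{spectrum}, and restoring $\kappa$, we obtain the first result.

\emph{For every admissible dilaton, every density \eqref{class} and every fixed $n$, there are constants $b_n,\tilde b_n$ such that, as $J\to\infty$,}
\begin{equation}\label{spinlaw}
\boxed{\;S=\frac12\ln(\kappa m)+s_n+\frac{b_n}{m}+o\Big(\frac1m\Big),\qquad
D=\sqrt{\kappa m}\,\Big[d_n+\frac{\tilde b_n}{m}+o\Big(\frac1m\Big)\Big],\;}
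\end{equation}
\emph{where $m=\sqrt{W_*}\,J+{\rm const}+o(1)$.}

The error is small enough to compare neighbouring members of a family:
\begin{equation}\label{steps}
S_{J+2}-S_J=\frac1J+o\Big(\frac1J\Big),\qquad \frac{D_{J+2}}{D_J}=1+\frac1J+o\Big(\frac1J\Big).
\end{equation}
Beyond a finite spin, both entropies thus increase strictly with $J$ and with $m$. For the quadratic dilaton, $\kappa$ and $\sqrt{W_*}$ are both proportional to $\sqrt k$. Hence $S(k')-S(k)\to\frac12\ln(k'/k)$, which gives the growth with $k$ as well.

\paragraph*{The correction on the leading trajectory.}
We now compute $b_0$ for $\phi=kz^2$ and $\rho=\rho_T$, again with $\kappa=1$. For $n=0$ we have $-\ln f_0=q^2/2+{\rm const}$, and normalization imposes $\int F=0$ in Eq.~\eqref{derivative}. To this order the entropy therefore depends only on the second moment:
\begin{equation}\label{moment}
S=\tfrac12\ln(2\pi e\,\sigma^2)+o(1/\Lambda),\qquad
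\sigma^2=\int\omega^2f\,d\omega=\frac{\int\rho'^2dz}{\int\rho^2dz}.
\end{equation}
By Eq.~\eqref{profile}, $\sigma^2$ can be evaluated from the formal series.

Let $\tau=\kappa z_*$ and $s=z-z_*$. Eq.~\eqref{riccati} reads $A''=1-2zA'+A'^2$, whence $A'''_*=-2\tau$ and $A''''_*=4\tau^2-2$. The smooth square root of $W/W_*-1$ is then
\[
\Sigma=s+\alpha_2s^2+\alpha_3s^3+\dots,\qquad \alpha_2=-\frac\tau3,\qquad\alpha_3=\frac{\tau^2}9+\frac16 .
\]
The formal eigenfunction is unique up to normalization. It can therefore be generated by the ansatz $-\G'/\G=\Lambda\Sigma+\Sigma_1+\dots$, with coefficients smooth at $z_*$. At order $\Lambda$, Eq.~\eqref{mode} gives $2\Sigma_1=(\Sigma'-1+g)/\Sigma-B'$.

Through relative order $\epsilon^2$ we have $\rho_T\propto e^{2A}\G^2(1+e^{2A_*}\Sigma^2)\equiv e^{-\Phi}$. Thus $\Phi'=2\Lambda\Sigma+\Theta$, with
\[
\Theta=\frac{\Sigma'-1+g}{\Sigma}-\phi'+A'-\big[\ln(1+e^{2A_*}\Sigma^2)\big]' .
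\]
Since $\phi'=3z/2$ in these units,
\[
\Theta_*=2\alpha_2+g_*'-\tfrac32\tau,\qquad
\Theta_*'=3\alpha_3-2\alpha_2^2+\tfrac12g_*''-\alpha_2g_*'-\tfrac12-2e^{2A_*}.
\]
Take averages with weight $e^{-2\Phi}$. Integration by parts gives $\langle\Phi'\rangle=0$ and $\sigma^2=\langle\Phi'^2\rangle=\frac12\langle\Phi''\rangle$. To leading order $\langle s^2\rangle=1/(4\Lambda)$, and the first identity gives $\langle s\rangle=-(\alpha_2+2\Theta_*)/(4\Lambda)$. The second then gives, up to $o(1)$,
\[
\sigma^2=\Lambda-\frac{\alpha_2^2}2-\alpha_2\Theta_*+\frac{3\alpha_3}4+\frac{\Theta'_*}2
=\Lambda+\frac18-\frac{23}{36}\tau^2-e^{2A_*}+\frac{g_*''+2\tau g_*'}4 .
\]
Finally, $\Lambda=m-\frac12+o(1)$ by Eq.~\eqref{spectrum}. Restoring $\kappa=\sqrt{4k/3}$,
\begin{equation}\label{regge}
\boxed{\;\frac{e^{2S}}{2\pi e}=\kappa m-\kappa^2\Big(\frac38+\frac{23}{36}\tau^2+e^{2A_*}\Big)
+\frac{\sqrt{W_*}}{4\kappa}\big(g_1''+2\kappa^2z\,g_1'\big)_*+o(1).\;}
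\end{equation}
By Eq.~\eqref{bessel}, $\tau\simeq1.16$ is the positive root of $I_{-3/4}(\tau^2/2)=I_{1/4}(\tau^2/2)$. The quantity $e^{2S}$ is therefore asymptotically a straight line in $m$, with known slope and intercept. The anomalous dimension affects only the intercept, and drops out altogether if it does not run.

\paragraph*{Comparison of two trajectories.}
For $n=1$ the limiting modal fraction is $\frac43(2\pi)^{-1/2}e^{-q^2/2}\mathcal L^2$, with $\mathcal L=1-q^2/2$. Averaging with this weight, Gaussian integration gives $\langle q^2\rangle=7/3$ and
\[
\langle\mathcal L^2e^{-q^2/4}\rangle=\frac43\sqrt{\frac23}\Big(1-\frac43+2-\frac{20}9+\frac{35}{27}\Big)=\frac{80}{81}\sqrt{\frac23}<0.807 .
\]
By Jensen's inequality, $\langle\ln\mathcal L^2\rangle<\frac7{12}+\ln0.807$. Consequently
\begin{align*}
s_1-s_0&=\tfrac23-\ln\tfrac43-\langle\ln\mathcal L^2\rangle>\tfrac1{12}-\ln1.076>0,\\
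d_1/d_0&=\tfrac32\big(\tfrac76-\langle\ln\mathcal L^2\rangle\big)>\tfrac32\big(\tfrac7{12}+0.19\big)>1 .
\end{align*}
Choose $t$ with $1<t<\min\{e^{2(s_1-s_0)},(d_1/d_0)^2\}$, and let $J,J'\to\infty$ with $J'/J\to t$. By Eq.~\eqref{spinlaw}, \emph{the state $(n=0,J')$ is eventually heavier than $(n=1,J)$, yet has smaller $S$ and smaller $D$.} This holds for every density \eqref{class}.

\paragraph*{Radial excitations.}
Now fix $J$ and let $n\to\infty$. We assume that $\mu^2\ge0$, and that $\mu^2\to\mu_\infty^2>0$ as $z\to\infty$. This covers any constant positive $M_5^2$, and every spin when the coupling runs to its IR fixed point. Then
\[
Q'(z)\to c\equiv w\mu_\infty^2\qquad(z\to\infty).
\]
We use units with $2k=1$.

Near the boundary, $V\ge15/(4z^2)-C$. For large $m$ this gives $V-m^2\ge2/z^2$ on $z\le1/m$. Apply Eq.~\eqref{comparison} with $\chi=z^2$, and bound the derivatives by Eq.~\eqref{schr}, in which $z^2(V-m^2)$ is bounded on this interval. The outcome is
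\begin{equation}\label{uv}
|\psi|+z|\psi'|+z^2|\psi''|\le C\,|\psi(1/m)|\,(mz)^2\qquad(z\le1/m).
\end{equation}

Let $T$ be the largest root of $Q(T)=m^2$, so that $T\sim m^2/c$. We show that $\rho_T$ concentrates around $T$, far beyond the turning point of $V$. Fix $0<\theta<1$, to be chosen below, and consider first $z\ge\theta T$. The function $v=\G'/\G$ obeys
\[
v'=B'(v-v_0)-v^2,\qquad v_0=\frac{m^2-Q}{B'}=-[c+o(1)]\,\frac{z-T}z ,
\]
where the last estimate is uniform. Also $|v_0|\le C$ and $|v_0'|\le C/z$. A solution is $v=v_0+u$, provided that
\begin{equation}\label{fixedpoint}
u(z)=\int_z^\infty e^{B(z)-B(z')}\big[(v_0+u)^2+v_0'\big](z')\,dz' .
\end{equation}
The kernel is at most $e^{-z(z'-z)/2}$. For large $T$ the right side is therefore a contraction on $\|u\|_\infty\le1$, and its fixed point satisfies $|u|\le C/z$. The function $e^{-B/2}\exp\int v$ is square integrable at infinity. Eq.~\eqref{schr} has only one such solution up to a factor, so this is the glueball mode. With $\G(T)=1$ and $x=z/T$,
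\begin{equation}\label{logG}
\ln\G=-[c+o(1)]\,T\,(x-1-\ln x)+O(|\ln x|).
\end{equation}

Set $\ell=\sqrt{T/c}$ and $y=(z-T)/\ell$. Then $\G\to e^{-y^2/2}$ and $\ell v\to-y$ locally uniformly. Throughout $z\ge\theta T$ we have
\[
\G\le Ce^{-|y|},\qquad \ell|v|\le C(1+|y|),\qquad \ell^2|v'|\le C(1+|y|)^2 .
\]
The first bound uses $x-1-\ln x\ge\frac14\min\{(x-1)^2,|x-1|\}$. The second follows from the estimates on $v_0$ and $u$. The third follows by inserting the second into Eq.~\eqref{fixedpoint} and using $v'=B'u-v^2$.

Now $\rho_T\propto W\G^2(v^2+M_5^2)$. Divide this by the value of $WM_5^2$ at $T$. The ratio $W(z)/W(T)$ tends to one at fixed $y$ and is at most $C(1+|y|)$. Its $y$ derivative, like that of $M_5^2$, is $O(\ell/T)$. By dominated convergence, the normalized density tends to $e^{-y^2}$ in the norm of $X$ on $z\ge\theta T$.

The remaining region, which contains all the nodes, is negligible. Indeed, $\mathcal E=\G'^2+m^2\G^2$ satisfies
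\[
\mathcal E'=2B'\G'^2+2Q\,\G\G' .
\]
On any fixed compact subinterval of $(0,\infty)$ this gives $\mathcal E'/\mathcal E\ge-C$. Outside a sufficiently large one, $B'\ge c_0(z+1/z)$, and completing the square gives
\[
\frac{\mathcal E'}{\mathcal E}\ge-\frac{Q^2}{2B'm^2}\ge-\frac{C(z+z^{-3})}{m^2}.
\]
Integrating up to $\theta T$ and using Eq.~\eqref{logG}, we find for $1/m\le z\le\theta T$
\[
\ln\mathcal E(z)\le-T\big[2c(\theta-1-\ln\theta)-C\theta^2+o(1)\big],
\]
where this $C$ does not depend on $\theta$. Choose $\theta$ so small that the bracket has a positive limit. Together with Eqs.~\eqref{mode} and \eqref{uv}, this makes $\rho_T$ and $\rho_T'$ exponentially small in $T$ on all of $(0,\theta T]$, with $\rho_T(0)=0$.

The convergence to $e^{-y^2}$ therefore holds in $X$ on the whole line, and Eqs.~\eqref{scaling} and \eqref{lipschitz} apply. In physical units $\ell\sim\sqrt{2k}\,m/c$. \emph{For the density $\rho_T$, at fixed $J$ and as $n\to\infty$,}
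\begin{equation}\label{radiallaw}
\boxed{\;S=\ln\Big(\frac{w\mu_\infty^2}{m}\sqrt{\frac{\pi e}{k}}\Big)+o(1),\qquad
D=\frac{w\mu_\infty^2}{2m}\sqrt{\frac\pi k}\;[1+o(1)].\;}
\end{equation}

\paragraph*{Radial excitations of the Hamiltonian density.}
Eq.~\eqref{radiallaw} relies on the absence of the factor $e^{-\phi}$ in $\rho_T$. We now show that the DCE tends to zero also for $\rho_H$, which contains it. Normalize $\int\psi^2dz=1$. Since $B'^2+\mu^2W\le C(1+|V|)$,
\begin{equation}\label{rhoH}
m^2\psi^2\le\rho_H=\big(\psi'+\tfrac12B'\psi\big)^2+(\mu^2W+m^2)\psi^2\le C\mathcal R,\qquad
|\rho_H'|\le C\Big(m+z+\frac1z\Big)\mathcal R,
\end{equation}
where $\mathcal R=\psi'^2+(m^2+|V|)\psi^2$. As $V$ is bounded below, $\int\mathcal R\,dz\le Cm^2$.

At infinity $V'=z/2+O(1)$ and $V''=O(1)$, while $V^{(j)}=O(z^{-2-j})$ at the origin. Let $Z\asymp m$ be the outer turning point. For a large fixed $K$, consider $I'=[K/m,\,Z-m^{-1/3}]$. On this interval $p^2\equiv m^2-V\asymp m(Z-z)$.

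The Liouville variables $\Psi=p^{1/2}\psi$ and $\xi=\int p\,dz$ turn Eq.~\eqref{schr} into $\Psi_{\xi\xi}+\Psi=\Omega\Psi$, where
\[
\int_{I'}|\Omega|\,d\xi\le C\int_{I'}\Big(\frac{|V''|}{p^3}+\frac{V'^2}{p^5}\Big)dz\le C .
\]
By Gronwall's inequality, $\Psi^2+\Psi_\xi^2$ varies by at most a bounded factor on $I'$. So does $p\psi^2+\psi'^2/p$, because $|p'|/p^2\le C$ there. Its average over $[1,Z/2]$ is $O(1)$, since $p\asymp m$ on that interval and $\int\mathcal R\le Cm^2$. Therefore
\begin{equation}\label{envelope}
p\psi^2+\psi'^2/p\le C\quad\text{and}\quad\rho_H\le Cm^2/p\quad\text{on }I',\qquad\int_{I'}\rho_H^2\,dz\le Cm^3\ln m .
\end{equation}

On $[1/m,K/m]$ and on $[Z-m^{-1/3},Z]$, Eq.~\eqref{schr} has bounded coefficients once the interval is rescaled to unit length. The bounds at the ends of $I'$ thus extend across these intervals. With Eq.~\eqref{uv}, this gives $\rho_H\le Cm$ to the left of $I'$. On the right, it gives $\psi^2\le Cm^{-1/3}$ and $\psi'^2\le Cm^{1/3}$ up to $Z$.

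Beyond $Z$, both $|\psi|$ and $|\psi'|$ decrease, and Eq.~\eqref{schr} implies
\[
\psi'^2-(V-m^2)\psi^2=\int_z^\infty V'\psi^2dz'\ge0,\qquad
\int_Z^\infty z\big[\psi'^2+(V-m^2)\psi^2\big]dz=\Big(Z|\psi\psi'|+\tfrac12\psi^2\Big)_{z=Z}\le Cm .
\]
The first identity, evaluated at $Z$, gives $\int_Z^\infty z\psi^2dz\le Cm^{1/3}$. To the right of $I'$ we therefore have $\mathcal R\le Cm^{5/3}$ and $\int z\mathcal R\,dz\le Cm^{7/3}$. Hence this region contributes at most $Cm^3$ to $\int\rho_H^2dz$.

Collecting these bounds and using Eqs.~\eqref{uv} and \eqref{rhoH}, we obtain $\|\rho_H\|_1\ge m^2$, $\|\rho_H\|_2^2\le Cm^3\ln m$ and $\|\rho_H'\|_1\le Cm^3$. It follows that
\[
\mathcal N\equiv\int\tilde f\,d\omega\le C\,\frac{\ln m}m,\qquad \tilde f(\omega)\le\frac{Cm^2}{\omega^2}.
\]
By Jensen's inequality, the range $|\omega|\le m^4$ contributes at most $\mathcal N\ln(2m^4/\mathcal N)$ to $D$. By the second bound, the remaining range contributes $O(m^{-2}\ln m)$. \emph{For the density $\rho_H$, at fixed $J$ and as $n\to\infty$,}
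\begin{equation}\label{hamlaw}
\boxed{\;D=O\big((\ln m)^2/m\big)\longrightarrow0 .\;}
\end{equation}

\section{Concluding remarks}

Eqs.~\eqref{spinlaw}, \eqref{steps} and \eqref{regge} turn the numerical trends of Ref.~\cite{bbr} into analytic laws at high spin. A heavy bulk field is trapped at the minimum of the warp factor, in a region of width $(\kappa m)^{-1/2}$, and the entropy measures this width. The Einstein equations fix $\kappa$ in terms of the dilaton. For the quadratic and exponential dilatons of Ref.~\cite{rr1}, with the density used there, the DCE grows as $\sqrt J$. The cubic fits of that work therefore cannot continue to arbitrarily high spin, and Eq.~\eqref{spinlaw} gives the form that an extrapolation must approach.

The broader rule that heavier glueballs have larger entropy does not hold in these models. For every density \eqref{class}, it is violated by infinitely many pairs of states on the first two trajectories. For the density of Ref.~\cite{bbr}, $S$ tends to $-\infty$ along each radial tower with $\mu_\infty>0$. For both that density and the Hamiltonian one, $D$ tends to zero, so all sufficiently high radial excitations have a smaller DCE than the ground state. An entropic reading of stability can thus be consistent along a trajectory of fixed $n$, but comparisons between radial levels need a separate justification.

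These results are asymptotic. We have not computed the spin beyond which Eq.~\eqref{steps} guarantees growth, nor the radial number at which the decrease sets in, so individual low-lying states still require numerical evaluation. The linear dilaton of Ref.~\cite{rr1} and the sign-indefinite scalar density of Ref.~\cite{cl} lie outside our assumptions. No relation between the entropy and actual decay widths has been assumed or derived.

\end{document}
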